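\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ux}{\underline{x}}
\newcommand{\uPhi}{\underline{\Phi}}
\newcommand{\uQ}{\underline{\mathcal Q}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{res}}
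\newcommand{\slide}{\texttt{Slide}}
\newcommand{\apds}{\texttt{APDS}}
\newcommand{\rapds}{\texttt{rAPDS}}
\newcommand{\rapdb}{\texttt{rAPDB}}
\allowdisplaybreaks

\title{Optimal Restarted Primal-Dual Sliding with Adaptive Stepsizes\\ for Convex Nonlinear Conic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a restarted accelerated primal-dual sliding method (\rapds) for convex programs with nonlinear conic constraints. Suppose the KKT map is metrically subregular with modulus $\kappa$. Let $L$ bound the curvature of the Lagrangian and $M$ the norm of the constraint Jacobian. Aybat and Wang recently proved linear convergence in this setting; for merely convex objectives their bound is at best of order $\kappa(L+M)\log(1/\eps)$ oracle calls. Our method comes within distance $\eps$ of the saddle points using $\cO((1+\sqrt{\kappa L})\log(1/\eps))$ oracle calls and $\cO((1+\sqrt{\kappa L}+\kappa M)\log(1/\eps))$ Jacobian-vector products, after a start-up cost independent of $\eps$. Both bounds are optimal among linear-span methods. The method needs no knowledge of $\kappa$, $L$ or $M$, no bound on the multipliers and no compactness of the domain. Its restart test is a single norm comparison. The same method attains the optimal rates under H\"older subregularity without knowing the exponent, and it can exploit strong convexity.
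\end{abstract}

\section{Introduction}
Convex nonlinear conic programs (NCPs) cover linear, quadratic, quadratically constrained (QCQP) and semidefinite programs. Large instances are increasingly solved by first-order primal-dual methods, which avoid factorizations. The work of such a method has two parts: \emph{oracle calls}, which evaluate the functions and their first derivatives, and \emph{products} of a stored Jacobian with a vector. For a dense QCQP in $n$ variables, an oracle call is about $n$ times as expensive as a product. This paper determines how many of each are needed to converge linearly.

When the constraints are affine, restarts are known to give fast linear rates. Applegate et al.~\cite{AHLL} obtained the optimal rate for linear programs, and Fercoq~\cite{Fer} analyzed restarts through the growth of a smoothed duality gap. For quadratic programs, Lu and Yang~\cite{LY} proved an optimal accelerated rate, with parameters that depend on the problem constants. Recent work treats restarted Halpern schemes~\cite{LPY,DLY} and derives local error bounds from strict complementarity~\cite{DLY,LHLGY}. In particular, Ding, Lu and Yang~\cite{DLY} obtain a local complexity that is linear in the condition measure. All these methods rely on a bilinear coupling.

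For nonlinear constraints, D\'iaz et al.~\cite{DILY} proved local linear convergence under metric subregularity. The closest work to ours is that of Aybat and Wang~\cite{AW}. They restart the backtracking method of Hamedani and Aybat~\cite{HA} and prove global linear convergence of the resulting method, \rapdb, on a compact primal domain \cite[Theorem 4.5]{AW}. For a merely convex objective, their restart period is at least of order $\kappa(L+M)$ (Remark~\ref{rem:compare}), and every iteration calls the oracle. The period depends on an unknown growth constant. Their adaptive alternative solves an optimization subproblem at each restart test, and its analysis assumes either a known multiplier bound or bounded restart points.

A second line of work separates the two costs by \emph{sliding}~\cite{Lan,LO}. Zhang and Lan~\cite{ZL} solve smooth function-constrained problems with $\cO(\eps^{-1/2})$ oracle calls and $\cO(\eps^{-1})$ products. Under strong convexity these become $\cO(\log(1/\eps))$ and $\cO(\eps^{-1/2})$. Their adaptive variants need a bounded domain, and the adaptive sliding variant loses a logarithmic factor. Zoll and Grimmer~\cite{ZG} extend this approach to heterogeneous compositions. Parameter-free methods with sublinear rates on compact domains are given in~\cite{WLO} for constrained variational inequalities and in~\cite{SGW} for affine constraints. Level methods~\cite{DLL,LZ} can also be parameter-free, but they solve subproblems over cutting-plane models, which is a different cost model. To our knowledge, no earlier method for NCPs attains the optimal linear rate in both counts, even when all constants are known.

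The contributions of this paper are the following.
\begin{itemize}
\item[(i)] We give an accelerated sliding method, \apds, whose gap inequality holds against \emph{all} multipliers, although it uses no multiplier bound (Lemma~\ref{lem:apds}). The key step adds the linearization error of the constraints to the dual iterate.
\item[(ii)] We give an adaptive restart rule that needs no subproblem and keeps the restart points Fej\'er monotone. The resulting method, \rapds, converges without any error bound.
\item[(iii)] Under metric subregularity, \rapds{} needs $\cO((1+\sqrt{\kappa L})\log(1/\eps))$ oracle calls and $\cO((1+\sqrt{\kappa L}+\kappa M)\log(1/\eps))$ products (Theorem~\ref{thm:main}). The oracle bound has no factor $\kappa M$, and its dependence on $\kappa L$ is a square root. The theorem also covers H\"older subregularity and strongly convex objectives.
\item[(iv)] We prove matching lower bounds for linear-span methods, for every H\"older exponent (Theorem~\ref{thm:lower}).
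\end{itemize}
Table~\ref{tab:compare} summarizes the comparison.

Several ingredients come from earlier work. Linearizing the Lagrangian at an accelerated search point and sliding on the bilinear model is the scheme of~\cite{ZL}. Our inner loop combines the extragradient estimate of~\cite{Nem04} with Halpern anchoring~\cite{Hal}, and it produces a relative-error inequality of hybrid proximal extragradient type~\cite{SS,HM}. The dual correction resembles the use of true constraint values in linearized augmented Lagrangian methods~\cite{LDWW}. Lemma~\ref{lem:BR} is a Br{\o}ndsted--Rockafellar argument in the spirit of~\cite{BS}. Doubling a guess of the condition number is standard in minimization~\cite{Nes,FQ}.

\begin{table}[t]
\centering\small
\caption{Leading terms of the bounds for merely convex objectives. Here $\ell=\log(1/\eps)$, and $\alpha$ is a growth constant of the smoothed gap. The bounds of~\cite{ZL} assume no error bound and concern suboptimality and infeasibility. For \rapdb, see Remark~\ref{rem:compare}.}
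\label{tab:compare}
\begin{tabular}{lccc}
\toprule
Method & Nonlinear $g$ & Oracle calls & Products\\
\midrule
rAPDHG \cite{LY} & no & \multicolumn{2}{c}{$(\sqrt{L/\alpha}+M/\alpha+L/M)\,\ell$ of each}\\
ACGD-S \cite{ZL} & yes & $\eps^{-1/2}$ & $\eps^{-1}$\\
\rapdb{} \cite{AW}, at best & yes & $\kappa(L+M)\,\ell$ & $\kappa(L+M)\,\ell$\\
\rapds{} (Theorem~\ref{thm:main}) & yes & $\sqrt{\kappa L}\,\ell$ & $(\sqrt{\kappa L}+\kappa M)\,\ell$\\
\midrule
Lower bound (Theorem~\ref{thm:lower}) & & $\sqrt{\kappa L}\,\ell$ & $\kappa M\,\ell$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Notation.} Norms are Euclidean for vectors and spectral for matrices. For a closed convex set $\mathcal C$, $\Pi_{\mathcal C}$ is the projection and $\mathcal N_{\mathcal C}$ the normal cone. The dual cone of $\cK$ is $\cK^*$, and $\nabla g$ is the Jacobian of $g$. The blocks of a primal-dual vector $z$ are written $(x,y)$, with the same decorations as $z$; for other letters we write $u=(u_x,u_y)$. For $\gamma\ge1$ we put $\|z\|_\gamma^2=\gamma\|x\|^2+\|y\|^2$, with inner product $\ip{\cdot,\cdot}_\gamma$.

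\section{Problem Formulation and Preliminaries}
We study the problem
\begin{equation}\label{eq:ncp}\tag{NCP}
\min_{x\in\cX}\{f(x):\ g(x)\in-\cK\}.
\end{equation}
\begin{assumption}\label{as:data}
The set $\cX\subseteq\R^n$ is nonempty, closed and convex, and $\cK\subseteq\R^m$ is a closed convex cone. The maps $f$ and $g$ are continuously differentiable near $\cX$. On $\cX$, the function $f$ is convex with modulus $\mu\ge0$, the function $\ip{y,g(\cdot)}$ is convex for each $y\in\cK^*$, and $\nabla f$ and $\nabla g$ are Lipschitz with constants $L_f\ge\mu$ and $L_g$.
\end{assumption}
The set $\cX$ may be unbounded, and $\cK$ need not be proper. Equalities $Ax=b$ are included by passing to the map $(Ax-b,g(x))$ and the cone $\{0\}\times\cK$. The value $\mu=0$ is always admissible.

Let $\cY=\cK^*$ and $\cZ=\cX\times\cY$. For $z,z'\in\cZ$ define
\[
\Phi(x,y)=f(x)+\ip{y,g(x)},\qquad \cQ(z,z')=\Phi(x,y')-\Phi(x',y).
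\]
The KKT map is $\cF=G+\mathcal N_{\cZ}$, where $G(z)=(\nabla f(x)+\nabla g(x)^\top y,\,-g(x))$.
\begin{assumption}\label{as:saddle}
The set $\cZ^\star$ of saddle points of $\Phi$ on $\cZ$ is nonempty.
\end{assumption}
Assumptions~\ref{as:data} and~\ref{as:saddle} are in force throughout. We write $d(z)=\dist(z,\cZ^\star)$ and $\res(z)=\dist(0,\cF(z))$. The following facts are standard.

\begin{lemma}\label{lem:basic}
The map $\cF$ is monotone with closed graph, and $\cZ^\star=\cF^{-1}(0)$ is closed and convex. Moreover:
\begin{itemize}
\item[(a)] If $p,z\in\cZ$ and $w\in\cF(p)$, then $\cQ(z,p)\ge\ip{w,z-p}$. In particular $\cQ(z,z')\ge0$ for $z'\in\cZ^\star$.
\item[(b)] For $\bar z\in\cZ$ and $s>0$ there is $p\in\cZ$ with $(\bar z-p)/s\in\cF(p)$. It satisfies $\|p-z'\|\le\|\bar z-z'\|$ for all $z'\in\cZ^\star$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\Phi$ is convex in $x$ and affine in $y$, we have $\cQ(z,p)\ge\ip{G(p),z-p}\ge\ip{w,z-p}$. This is (a), and it gives monotonicity because $\cQ$ is antisymmetric. The graph is closed because $G$ is continuous and $\mathcal N_\cZ$ has a closed graph. The description of $\cZ^\star$ is the first-order optimality condition. A continuous strongly monotone variational inequality on a nonempty closed convex set has a solution \cite[Theorem 2.3.3]{FP}. Applying this to $G(\cdot)+(\cdot-\bar z)/s$ gives $p$. Monotonicity then yields $\ip{\bar z-p,p-z'}\ge0$, which completes (b).
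\end{proof}

\begin{definition}\label{def:const}
Fix an initial point $z^0\in\cZ\setminus\cZ^\star$. Let $z^\star=\Pi_{\cZ^\star}(z^0)$, $R=d(z^0)$, and
\[
L=L_f+L_g(\|y^\star\|+R),\qquad M=\max\{\|\nabla g(x)\|:\ x\in\cX,\ \|x-x^\star\|\le4R\}.
\]
\end{definition}
These constants appear only in the analysis.

\subsection{The two costs, and convex QCQPs}
An \emph{oracle call} returns $f,g,\nabla f,\nabla g$ at one point of $\cX$. A \emph{product} multiplies a vector by a stored Jacobian or its transpose; each evaluation of $g$ is also counted as a product. Our methods perform $\cO(1)$ projections onto $\cZ$ per product.

For a convex QCQP we have $\cK=\R^m_+$, and $f,g_1,\dots,g_m$ are convex quadratics with Hessians $Q_0,\dots,Q_m$. Assumption~\ref{as:data} then holds on any closed convex $\cX\ne\emptyset$, with $L_f=\|Q_0\|$ and $L_g=(\sum_{i\ge1}\|Q_i\|^2)^{1/2}$. For dense data, an oracle call costs $\cO(mn^2)$ operations and a Jacobian-vector product costs $\cO(mn)$.

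\section{APDS for Nonlinear Conic Programs}
The base method linearizes $f$ and $g$ at a search point, and then works on the resulting bilinear problem without calling the oracle.

\subsection{\slide: the bilinear subproblem}
Given $\ux\in\cX$ and $\gamma\ge1$, put $J=\nabla g(\ux)$ and
\begin{align*}
\uPhi(x,y)&=f(\ux)+\ip{\nabla f(\ux),x-\ux}+\ip{y,\,g(\ux)+J(x-\ux)},\\
V(z)&=\big(\gamma^{-1}(\nabla f(\ux)+J^\top y),\ -g(\ux)-J(x-\ux)\big).
\end{align*}
Let $\uQ(z,z')=\uPhi(x,y')-\uPhi(x',y)$. This function is affine in $z$, and $\uQ(z,z')=\ip{V(z),z-z'}_\gamma$. The map $V$ is Lipschitz in $\|\cdot\|_\gamma$ with constant $\|J\|/\sqrt\gamma$. Since $\cZ$ is a product set, $\Pi_\cZ$ is also the projection in $\|\cdot\|_\gamma$.

\begin{algorithm}[htb]
\caption{\slide$(\ux,c,a,\gamma)$, for $c\in\cZ$ and $a>0$}
\begin{algorithmic}[1]
\For{$S=1,2,4,\dots$}
\State $\tau\gets2a/(S+1)$,\quad $u_0\gets c$
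\For{$s=1,\dots,S$}
\State $b_s\gets\frac1s c+(1-\frac1s)u_{s-1}$,\quad $w_s\gets\Pi_\cZ(b_s-\tau V(b_s))$,\quad $u_s\gets\Pi_\cZ(b_s-\tau V(w_s))$
\EndFor
\If{$\tau\|V(w_s)-V(b_s)\|_\gamma\le\frac12\|w_s-b_s\|_\gamma$ for all $s\le S$}
\State \Return $\tilde z=\frac2{S(S+1)}\sum_{s=1}^S s\,w_s$ and $u=u_S$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:slide}
\slide{} stops after $\cO(1+a\|J\|/\sqrt\gamma)$ products. Its output $\tilde z,u\in\cZ$ satisfies
\begin{equation}\label{eq:slide}
2a\,\uQ(\tilde z,z)+\|z-u\|_\gamma^2+\tfrac12\|\tilde z-c\|_\gamma^2\le\|z-c\|_\gamma^2\qquad\forall z\in\cZ.
\end{equation}
\end{lemma}
\begin{proof}
The test passes once $S+1\ge4a\|J\|/\sqrt\gamma$. Hence at most $2+16a\|J\|/\sqrt\gamma$ inner steps are taken in total, with four products each.

In the rest of the proof, norms and inner products carry the index $\gamma$. The two projections give
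\begin{align*}
2\tau\ip{V(w_s),u_s-z}&\le\|z-b_s\|^2-\|z-u_s\|^2-\|u_s-b_s\|^2,\\
2\tau\ip{V(b_s),w_s-u_s}&\le\|u_s-b_s\|^2-\|u_s-w_s\|^2-\|w_s-b_s\|^2.
\end{align*}
By the test, $2\tau\ip{V(w_s)-V(b_s),w_s-u_s}\le\frac14\|w_s-b_s\|^2+\|w_s-u_s\|^2$. Adding the three inequalities gives
\[
2\tau\uQ(w_s,z)+\|z-u_s\|^2\le\|z-b_s\|^2-\tfrac34\|w_s-b_s\|^2 .
\]
For every $v$ we have $s\|v-b_s\|^2=\|v-c\|^2+(s-1)\|v-u_{s-1}\|^2-\frac{s-1}s\|c-u_{s-1}\|^2$. We multiply the last display by $s$, use this identity with $v=z$ and $v=w_s$, and drop nonpositive terms:
\[
2\tau s\,\uQ(w_s,z)+s\|z-u_s\|^2+\tfrac34\|w_s-c\|^2\le\|z-c\|^2+(s-1)\|z-u_{s-1}\|^2 .
\]
Summing over $s$ and dividing by $S$ gives
\[
2a\,\uQ(\tilde z,z)+\|z-u\|^2+\frac3{4S}\sum_{s=1}^S\|w_s-c\|^2\le\|z-c\|^2 .
\]
The squares of the weights defining $\tilde z$ sum to $\frac{2(2S+1)}{3S(S+1)}\le\frac4{3S}$. By Cauchy--Schwarz, the third term is therefore at least $\frac9{16}\|\tilde z-c\|^2$.
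\end{proof}

\subsection{\apds: acceleration with a dual correction}
Algorithm~\ref{alg:apds} runs until its stepsizes add up to a prescribed \emph{horizon} $H$. The stepsizes can both increase and decrease.

In an accelerated scheme for \eqref{eq:ncp}, the linearization error $e_g$ of the constraints enters the gap inequality as $\ip{y,e_g}$, where $y$ is the comparison multiplier. This term is unbounded in $y$, so the resulting estimate is useful only for multipliers below some bound. Line~\ref{ln:corr} avoids the problem. Adding $e_g$ to the dual iterate absorbs the term for all $y$ at once. The remainder is computable, and line~\ref{ln:test} tests it.

\begin{algorithm}[htb]
\caption{\apds$(z_0,H)$, for $z_0\in\cZ$ and $H>0$}\label{alg:apds}
\begin{algorithmic}[1]
\State $T_0\gets0$,\quad $\gamma_0\gets1$,\quad $\bar z_0\gets z_0$,\quad $a_0\gets H/100$
\For{$k=1,2,\dots$}
\State $a\gets\min\{2a_{k-1},a_0\}$
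\Loop\Comment{one \emph{trial}}
\State $T\gets T_{k-1}+a$,\quad $\gamma\gets1+\mu T$
\State $\ux\gets\dfrac{T_{k-1}\gamma\,\bar x_{k-1}+a\gamma_{k-1}x_{k-1}}{T_{k-1}\gamma+a\gamma_{k-1}}$,\quad $c\gets\Big(\dfrac{\gamma_{k-1}x_{k-1}+\mu a\ux}{\gamma},\ y_{k-1}\Big)$\label{ln:search}
\State $(\tilde z,u)\gets\slide(\ux,c,a,\gamma)$,\quad $\bar z\gets(T_{k-1}\bar z_{k-1}+a\tilde z)/T$,\quad $\delta\gets\|\tilde z-c\|_\gamma$
\State $e_f\gets T\big[f(\bar x)-f(\ux)-\ip{\nabla f(\ux),\bar x-\ux}\big]$
\State $e_g\gets T\big[g(\bar x)-g(\ux)-\nabla g(\ux)(\bar x-\ux)\big]$
\State \textbf{if} $2e_f+2\ip{u_y,e_g}+\|e_g\|^2\le\frac14\delta^2$ \textbf{then break else} $a\gets a/2$\label{ln:test}
\EndLoop
\State $(a_k,T_k,\gamma_k,\tilde z_k,\bar z_k,\delta_k)\gets(a,T,\gamma,\tilde z,\bar z,\delta)$
\State $z_k\gets\big(u_x,\ \Pi_\cY(u_y+e_g)\big)$\label{ln:corr}
\State \textbf{if} $T_k\ge H$ \textbf{then return} $\bar z=\bar z_k$ and $\hat z=T_k^{-1}\sum_{j=1}^ka_jz_j$
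\EndFor
\end{algorithmic}
\end{algorithm}

For $z\in\cZ$ define the potential $E_k(z)=2T_k\cQ(\bar z_k,z)+\|z-z_k\|_{\gamma_k}^2$. Note that $E_0(z)=\|z-z_0\|^2$.

\begin{lemma}\label{lem:step}
Every trial of iteration $k$, accepted or not, satisfies
\begin{equation}\label{eq:trial}
2T\cQ(\bar z,z)+\|z-u\|_\gamma^2+\tfrac12\delta^2\le E_{k-1}(z)+2e_f+2\ip{y,e_g}\qquad\forall z\in\cZ.
\end{equation}
If the trial is accepted, then
\begin{equation}\label{eq:descent}
E_k(z)+\tfrac14\delta_k^2\le E_{k-1}(z)\quad\forall z\in\cZ,\qquad\text{and}\qquad\|z_k-\tilde z_k\|^2\le\tfrac32\delta_k^2 .
\end{equation}
\end{lemma}
\begin{proof}
The function $\uPhi$ is affine in each block, and $\Phi(x,y)\ge\uPhi(x,y)+\frac\mu2\|x-\ux\|^2$ on $\cZ$. Hence
\begin{align*}
T\Phi(\bar x,y)&=T\uPhi(\bar x,y)+e_f+\ip{y,e_g}\le T_{k-1}\Phi(\bar x_{k-1},y)+a\uPhi(\tilde x,y)+e_f+\ip{y,e_g},\\
T\Phi(x,\bar y)&\ge T_{k-1}\Phi(x,\bar y_{k-1})+a\uPhi(x,\tilde y)+\tfrac{\mu a}2\|x-\ux\|^2 .
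\end{align*}
Since $\gamma=\gamma_{k-1}+\mu a$, convexity of the squared norm gives
\[
\|z-c\|_\gamma^2\le\|z-z_{k-1}\|_{\gamma_{k-1}}^2+\mu a\|x-\ux\|^2 .
\]
These three inequalities and \eqref{eq:slide} yield \eqref{eq:trial}.

For an accepted trial, we complete the square and use that $\Pi_\cY$ is nonexpansive:
\begin{align*}
\|y-u_y\|^2-2\ip{y,e_g}&=\|y-u_y-e_g\|^2-2\ip{u_y,e_g}-\|e_g\|^2\\
&\ge\|y-y_k\|^2-2\ip{u_y,e_g}-\|e_g\|^2 .
\end{align*}
Together with \eqref{eq:trial} and the test, this proves the first part of \eqref{eq:descent}.

By convexity, $e_f\ge0$ and $\ip{u_y,e_g}\ge0$. The test therefore gives $\|z_k-u\|\le\|e_g\|\le\delta/2$. Taking $z=\tilde z$ in \eqref{eq:slide} gives $\|u-\tilde z\|\le\delta/\sqrt2$. The second part follows because $(1/2+1/\sqrt2)^2<3/2$.
\end{proof}

\begin{lemma}\label{lem:safe}
Suppose $\|z_0-z^\star\|\le R$. Then every trial with $5La^2\le\gamma T$ is accepted.
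\end{lemma}
\begin{proof}
Line~\ref{ln:search} implies $T\ux=T_{k-1}\bar x_{k-1}+ac_x$, so $\bar x-\ux=(a/T)(\tilde x-c_x)$. Put $\vartheta=a^2/(\gamma T)$, so that $L\vartheta\le1/5$. Then $T\|\bar x-\ux\|^2\le\vartheta\delta^2$, and hence
\[
2e_f\le L_f\vartheta\delta^2,\qquad 2\|e_g\|\le L_g\vartheta\delta^2 .
\]
By \eqref{eq:descent}, $E_{k-1}(z^\star)\le R^2$. Since $\cQ(\bar z,z^\star)\ge0$, inequality \eqref{eq:trial} at $z=z^\star$ gives
\[
\|z^\star-u\|_\gamma^2+\tfrac12\delta^2\le R^2+L\vartheta\delta^2\le R^2+\tfrac15\delta^2 .
\]
Thus $\|u_y\|\le\|y^\star\|+R$ and $\delta\le2R$. The left side of the test is then at most
\[
L\vartheta\delta^2+(L_gR\vartheta)^2\delta^2\le\big(\tfrac15+\tfrac1{25}\big)\delta^2\le\tfrac14\delta^2 .\qedhere
\]
\end{proof}

\subsection{Gap and cost of the APDS output}
The cost is expressed through two increasing functions,
\begin{equation}\label{eq:PsiXi}
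\Psi(H)=\int_0^H\frac{ds}{\sqrt{s(1+\mu s)}}\le2\sqrt H,\qquad \Xi(H)=\frac H{\sqrt{1+\mu H}}\le H .
\end{equation}
They satisfy $\Psi(2H)\le2\Psi(H)$ and $\sqrt2\,\Xi(H)\le\Xi(2H)\le2\,\Xi(H)$.

\begin{lemma}\label{lem:apds}
Suppose $\|z_0-z^\star\|\le R$. Then \apds$(z_0,H)$ stops after $\cO(1+\sqrt L\,\Psi(H))$ oracle calls and $\cO(1+\sqrt L\,\Psi(H)+M\,\Xi(H))$ products, with absolute constants. Its output $\bar z,\hat z\in\cZ$ satisfies:
\begin{itemize}
\item[(a)] $2H\cQ(\bar z,z)\le\|z-z_0\|^2$ for all $z\in\cZ$;
\item[(b)] $\|\hat z-z'\|\le\|z_0-z'\|$ for all $z'\in\cZ^\star$;
\item[(c)] $\|\hat z-\bar z\|\le\frac14d(z_0)$ and $\|\bar z-z_0\|\le\frac94d(z_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:safe}, each iteration has finitely many trials.

\emph{Stepsizes.} We show by induction that
\begin{equation}\label{eq:steps}
a_k<a_0\quad\Longrightarrow\quad T_k\le20La_k^2\quad\text{and}\quad\mu T_k^2\le20La_k^2 .
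\end{equation}
If the trial value $2a_k$ was rejected, Lemma~\ref{lem:safe} gives $20La_k^2>T_k(1+\mu T_k)$, which suffices. Otherwise $a_k=2a_{k-1}<a_0$, so $k\ge2$ and the induction hypothesis applies to $k-1$. Then $T_k\le3T_{k-1}\le15La_k^2$. If $T_k\le2T_{k-1}$, the second bound follows from the hypothesis. If not, then $T_k<2a_k$, and $\mu T_k^2\le4La_k^2$ because $\mu\le L$.

\emph{Oracle calls.} If $a_k<a_0$, then \eqref{eq:steps} gives
\[
\Psi(T_k)-\Psi(T_{k-1})\ge a_k/\sqrt{\gamma_kT_k}\ge1/\sqrt{40L}.
\]
At most $100$ iterations have $a_k=a_0$, and all $T_k$ are at most $2H$. The method therefore stops after $K\le100+\sqrt{40L}\,\Psi(2H)$ iterations. Iteration $k$ has at most $2+\log_2(a_{k-1}/a_k)$ trials, so there are at most $2K+\log_2(a_0/a_K)$ trials in total. If $a_K<a_0$, then \eqref{eq:steps} and $T_K\ge H$ give
\[
a_0/a_K\le\sqrt{40L}\,H\big/\sqrt{H(1+\mu H)}\le\sqrt{40L}\,\Psi(H).
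\]
Each trial makes two oracle calls, which proves the oracle bound.

\emph{Properties (a)--(c).} Summing \eqref{eq:descent} gives $2T_K\cQ(\bar z,z)\le\|z-z_0\|^2$. This implies (a), since $T_K\ge H$. For $z'\in\cZ^\star$ it also gives
\begin{equation}\label{eq:sum}
\|z_k-z'\|^2+\tfrac14\sum_{j\le k}\delta_j^2\le\|z_0-z'\|^2\qquad(k\le K),
\end{equation}
and (b) follows by convexity. From \eqref{eq:descent} and \eqref{eq:sum}, $\sum_k\|z_k-\tilde z_k\|^2\le6\,d(z_0)^2$. Moreover $\bar z=T_K^{-1}\sum_ka_k\tilde z_k$ and $\sum_ka_k^2\le a_0T_K\le T_K^2/100$. By Cauchy--Schwarz,
\[
\|\hat z-\bar z\|^2\le\tfrac6{100}d(z_0)^2\le\tfrac1{16}d(z_0)^2 .
\]
Property (b) with $z'=\Pi_{\cZ^\star}(z_0)$ gives $\|\hat z-z_0\|\le2d(z_0)$, and (c) follows.

\emph{Products.} We have just seen that $\|z_k-z^\star\|\le R$ and $\|\tilde z_k-z^\star\|\le(1+\sqrt6)R<4R$. Every search point $\ux$ is a convex combination of the $x$-blocks of such points, so $\|\nabla g(\ux)\|\le M$. By Lemma~\ref{lem:slide}, it remains to bound the sum of $a/\sqrt\gamma$ over all trials.

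Iteration $1$ contributes at most $\sum_{i\ge0}\Xi(2^{-i}a_0)\le4\,\Xi(H)$. In iteration $k\ge2$ the trial values sum to at most $4a_{k-1}$, and $\gamma\ge\gamma_{k-1}$. These iterations therefore contribute at most
\[
4\sum_{k=1}^K\frac{a_k}{\sqrt{\gamma_k}}\le4\int_0^{T_K}\frac{ds}{\sqrt{1+\mu s}}\le8\,\Xi(T_K)\le16\,\Xi(H).\qedhere
\]
\end{proof}

\section{Restarted APDS: Algorithm and Convergence Analysis}
\subsection{APDS with adaptive restarts}
Stage $t$ of Algorithm~\ref{alg:rapds} has a target $r_t$. It doubles the horizon until the displacement per unit of horizon is at most $r_t$. The test uses $\bar z$, which has a small gap. The restart uses $\hat z$, which is no farther than $z^t$ from any saddle point. This is what keeps the restart points bounded.

\begin{algorithm}[htb]
\caption{\rapds{} for \eqref{eq:ncp}}\label{alg:rapds}
\begin{algorithmic}[1]
\Require $z^0\in\cZ$, any $\bar H>0$, and $\mu$ (default $0$)
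\State $r_0\gets\|G(z^0)\|$,\quad $H\gets\bar H$
\For{$t=0,1,\dots$}
\Loop
\State $(\bar z,\hat z)\gets\apds(z^t,H)$
\State \textbf{if} $\|\bar z-z^t\|\le Hr_t$ \textbf{then break else} $H\gets2H$
\EndLoop
\State $z^{t+1}\gets\hat z$,\quad $r_{t+1}\gets r_t/2$,\quad $H_t\gets H$,\quad $H\gets H/2$
\EndFor
\end{algorithmic}
\end{algorithm}

Note that $r_0\ge\res(z^0)>0$, because $G(z^0)\in\cF(z^0)$.

\subsection{Metric subregularity and the gap inequality}
Let $\cB=\{z\in\cZ:\|z-z^\star\|\le2R\}$.
\begin{assumption}\label{as:eb}
There are $\theta\in(0,1]$ and $\kappa>0$ such that $d(z)\le\kappa\res(z)^\theta$ for all $z\in\cB$.
\end{assumption}
\begin{remark}
The hypothesis of \cite{AW} is local metric subregularity of $\cF$ at every saddle point. It implies Assumption~\ref{as:eb} with $\theta=1$; see \cite[Lemma 4.3]{AW}. Indeed, otherwise there are $z_i\in\cB$ with $d(z_i)>i\res(z_i)$. Then $\res(z_i)\to0$, so a subsequence converges to a saddle point, and the local bound fails there. Sufficient conditions for subregularity are given in \cite[Theorem 4.1]{AW} and \cite{DLY}.
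\end{remark}

The next lemma passes directly from the gap inequality to a nearby point with small KKT residual. It replaces the smoothed duality gap used in~\cite{AW}.

\begin{lemma}\label{lem:BR}
Let $\bar z,c\in\cZ$ and $H>0$ satisfy $2H\cQ(\bar z,z)\le\|z-c\|^2$ for all $z\in\cZ$, and put $\Delta=\|\bar z-c\|$. Then there is $p\in\cZ$ with
\[
\|p-\bar z\|\le\Delta/18,\qquad\res(p)\le11\Delta/H,\qquad\|p-z^\star\|\le\|\bar z-z^\star\| .
\]
\end{lemma}
\begin{proof}
Take $p$ from Lemma~\ref{lem:basic}(b) with $s=2H/19^2$. By Lemma~\ref{lem:basic}(a),
\[
\|\bar z-p\|^2\le s\,\cQ(\bar z,p)\le\|p-c\|^2/19^2 .
\]
Hence $19\|\bar z-p\|\le\|\bar z-p\|+\Delta$. Finally, $\res(p)\le\|\bar z-p\|/s\le\frac{361}{36}\Delta/H$.
\end{proof}

\subsection{Linear convergence of \rapds}
\begin{theorem}\label{thm:main}
Let $\{z^t\}$ be generated by Algorithm~\ref{alg:rapds} under Assumptions~\ref{as:data} and~\ref{as:saddle}.
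\begin{itemize}
\item[(a)] Every stage ends, and $\|z^{t+1}-z'\|\le\|z^t-z'\|$ for all $z'\in\cZ^\star$. The sequence converges to some $z^\infty\in\cZ^\star$, and $\|z^t-z^\infty\|\le2d(z^t)$.
\end{itemize}
Suppose that Assumption~\ref{as:eb} also holds. For $0<\eps\le R/2$ put
\[
\kappa_\eps=\kappa^{1/\theta}\eps^{1-1/\theta},\qquad
\ell_\eps=\begin{cases}\log_2(R/\eps),&\theta=1,\\1,&\theta<1,\end{cases}\qquad
\Lambda_\eps=\log_2\frac{r_0\kappa_\eps}{\eps}+\log_2\Big(1+\frac{\kappa_\eps}{\bar H}\Big).
\]
\begin{itemize}
\item[(b)] For all $t\ge0$, $d(z^t)\le8\kappa(11r_0)^\theta\,2^{-\theta t}$.
\item[(c)] The method reaches $d(z^t)\le\eps$ within
\begin{align*}
&\cO\Big(\sqrt{L\kappa_\eps}\;\ell_\eps+\Lambda_\eps+\sqrt{L\bar H}\Big)&&\text{oracle calls, and}\\
&\cO\Big(\big(\sqrt{L\kappa_\eps}+M\kappa_\eps\big)\ell_\eps+\Lambda_\eps+\sqrt{L\bar H}+M\bar H\Big)&&\text{products.}
\end{align*}
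The hidden constants depend only on $\theta$.
\item[(d)] Let $\theta=1$ and $\mu>0$, and put $\lambda=\log_2(2+\mu\kappa)$. Then in (c) the term $M\kappa\,\ell_\eps$ may be replaced by $M\sqrt{\kappa/\mu}\;\ell_\eps$. Independently, $\sqrt{L\kappa}\,\ell_\eps$ may be replaced by $\sqrt{L/\mu}\;\lambda(\ell_\eps+\lambda)$.
\end{itemize}
\end{theorem}
For $\theta=1$ we have $\kappa_\eps=\kappa$, and $\Lambda_\eps-\ell_\eps$ does not depend on $\eps$. Part (c) then gives the bounds in the abstract. The initial guess $\bar H$ affects only the additive start-up terms.

\begin{proof}
Write $d_t=d(z^t)$. By induction and Lemma~\ref{lem:apds}(b), $\|z^t-z^\star\|\le R$ for all $t$. So Lemma~\ref{lem:apds} applies to every call, the sequence is Fej\'er monotone, and $d_t\le R$. By Lemma~\ref{lem:apds}(c), a call in stage $t$ is accepted as soon as $H\ge\frac94d_t/r_t$. Hence every stage ends, and with $H_{-1}=2\bar H$,
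\begin{equation}\label{eq:Hrec}
H_t\le\max\big\{H_{t-1}/2,\ \tfrac92d_t/r_t\big\}.
\end{equation}

\paragraph{Proof of (a) and (b).} Let $(\bar z,\hat z)$ be the accepted output of stage $t$. Apply Lemma~\ref{lem:BR} with $c=z^t$, and call the resulting point $p^t$. By Lemma~\ref{lem:apds}(c) and the restart test,
\begin{equation}\label{eq:p}
\|p^t-z^{t+1}\|\le\big(\tfrac1{18}\cdot\tfrac94+\tfrac14\big)d_t=\tfrac38d_t,\qquad\res(p^t)\le11r_t .
\end{equation}
Also $\|p^t-z^\star\|\le\|\bar z-z^\star\|\le\frac54R$, so $p^t\in\cB$. Define $\omega(r)=\sup\{d(z):z\in\cB,\ \res(z)\le r\}$. Then \eqref{eq:p} gives
\begin{equation}\label{eq:drec}
d_{t+1}\le\tfrac38d_t+\omega(11r_t).
\end{equation}
Since $\cB$ is compact and $\cF$ has a closed graph, $\omega(r)\to0$ as $r\downarrow0$. Hence $d_t\to0$. Fej\'er monotonicity with respect to $\Pi_{\cZ^\star}(z^t)$ gives $\|z^s-z^t\|\le2d_t$ for $s\ge t$. This proves (a).

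Under Assumption~\ref{as:eb}, $\omega(r)\le\kappa r^\theta$ and $d_0\le\kappa r_0^\theta$. If $d_t\le8\kappa(11r_t)^\theta$, then \eqref{eq:drec} gives
\[
d_{t+1}\le4\kappa(11r_t)^\theta\le8\kappa(11r_{t+1})^\theta .
\]
This proves (b) by induction.

\paragraph{Bounds on the horizons.} Let $t_\eps$ be the first $t$ with $8\kappa(11r_t)^\theta\le\eps$, so that $d_{t_\eps}\le\eps$. We count the work in the stages $t<t_\eps$. In these stages $11r_t>(\eps/8\kappa)^{1/\theta}$. Hence $2^{t_\eps-1}<11\cdot8^{1/\theta}r_0\kappa_\eps/\eps$. Since $r_0\kappa_\eps/\eps\ge(R/\eps)^{1/\theta}\ge2$, we have $\Lambda_\eps\ge1$ and $t_\eps=\cO(\Lambda_\eps)$. Put
\[
B_t=\min\big\{\tfrac92R/r_t,\ 396\,\kappa(11r_t)^{\theta-1}\big\},\qquad\kappa^+=396\cdot8^{1/\theta-1}\kappa_\eps .
\]
The sequence $B_t$ is nondecreasing, and $B_t\le\kappa^+$ for $t<t_\eps$. By (b), $\frac92d_t/r_t\le B_t$. So every rejected horizon is at most $\kappa^+$, and \eqref{eq:Hrec} gives
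\begin{equation}\label{eq:H}
H_t\le\max\{2^{-t}\bar H,\ B_t\}.
\end{equation}

\paragraph{Summation over the calls.} Let $\phi\ge0$ be nondecreasing. The successive horizons form a walk on $\{2^i\bar H:i\in\mathbb Z\}$ that starts at $\bar H$. It steps up after a rejected call and down after an accepted one. The steps between two neighbouring values $H$ and $2H$ alternate in direction. Therefore each rejected call with horizon $H$ can be matched with its own earlier accepted call with horizon $2H$. The only exception is the first rejected call at each level $H\ge\bar H$. Thus
\begin{equation}\label{eq:charge}
\sum_{\rm calls}\phi(H)\le2\sum_{t<t_\eps}\phi(H_t)+\sum_{i\ge0:\ 2^i\bar H\le\kappa^+}\phi(2^i\bar H).
\end{equation}
Taking $\phi\equiv1$ shows that there are $\cO(\Lambda_\eps)$ calls.

Next let $q=2^{\theta-1}$ if $\theta<1$ and $q=1/2$ if $\theta=1$. Put $\phi^\Sigma(H)=\sum_{i\ge0}\phi(q^iH)$. We claim that
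\begin{equation}\label{eq:Bsum}
\sum_{t<t_\eps}\phi(B_t)\le\phi^\Sigma(\kappa^+)+2\ell_\eps\,\phi(\kappa^+).
\end{equation}
If $\theta<1$, this holds because $B_{t_\eps-1-i}\le q^i\kappa^+$. If $\theta=1$, at most $1+\ell_\eps\le2\ell_\eps$ stages have $\eps<88\kappa r_t\le R$. In the earlier stages $B_t=\frac92R/r_t<\kappa^+$, and this quantity doubles from one stage to the next. This proves \eqref{eq:Bsum}. Since $q\ge1/2$, the bounds \eqref{eq:H}--\eqref{eq:Bsum} yield
\begin{equation}\label{eq:total}
\sum_{\rm calls}\phi(H)\le2\phi^\Sigma(\bar H)+3\phi^\Sigma(\kappa^+)+4\ell_\eps\,\phi(\kappa^+).
\end{equation}

\paragraph{Proof of (c) and (d).} By Lemma~\ref{lem:apds}, the total costs are controlled by the number of calls and by \eqref{eq:total} with $\phi=\sqrt L\,\Psi$ and $\phi=M\,\Xi$. By \eqref{eq:PsiXi}, $\Psi^\Sigma(H)=\cO(\sqrt H)$ and $\Xi^\Sigma(H)=\cO(H)$. This gives (c).

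For (d) we estimate the terms at $\kappa^+=396\kappa$ differently. When $\mu>0$, we have $\Xi(H)\le\sqrt{H/\mu}$, so $\Xi^\Sigma(H)=\cO(\sqrt{H/\mu})$. Splitting the integral in \eqref{eq:PsiXi} at $s=1/\mu$ gives $\Psi(H)\le\mu^{-1/2}(2+\ln(1+\mu H))$. In $\Psi^\Sigma(\kappa^+)$, only $\cO(\lambda)$ terms have an argument above $1/\mu$, and the others sum to $\cO(\mu^{-1/2})$. Hence $\Psi(\kappa^+)=\cO(\lambda/\sqrt\mu)$ and $\Psi^\Sigma(\kappa^+)=\cO(\lambda^2/\sqrt\mu)$.
\end{proof}

The modulus on all of $\cB$ can be much larger than the modulus near the limit. The method eventually adapts to the latter.

\begin{corollary}
Instead of Assumption~\ref{as:eb}, suppose only that $d(z)\le\kappa_\infty\res(z)$ for all $z\in\cZ$ near $z^\infty$, where $\kappa_\infty>0$. Then $d(z^t)=\cO(2^{-t})$. As $t\to\infty$, the average cost per stage is $\cO(1+\sqrt{L\kappa_\infty})$ oracle calls and $\cO(1+\sqrt{L\kappa_\infty}+M\kappa_\infty)$ products.
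\end{corollary}
\begin{proof}
By \eqref{eq:p}, $p^t\to z^\infty$. So for large $t$ we have $d_{t+1}/r_{t+1}\le\frac34d_t/r_t+22\kappa_\infty$. Hence $\limsup d_t/r_t\le88\kappa_\infty$, and \eqref{eq:Hrec} gives $\limsup H_t\le396\kappa_\infty$. The horizons are thus bounded above, so the first $t$ stages contain at most $2t+\cO(1)$ calls. Lemma~\ref{lem:apds} completes the proof.
\end{proof}

\begin{remark}[Stopping]
The map $G$ is $(L+M)$-Lipschitz on $\{z\in\cZ:\|z-z^\star\|\le R\}$. This set contains $z^t$ and $\Pi_{\cZ^\star}(z^t)$. Hence the computable KKT residual $\|z^t-\Pi_\cZ(z^t-G(z^t))\|$ is at most $(2+L+M)\,d(z^t)$, and it decays at the same rate.
\end{remark}

\begin{remark}[Comparison with {\cite[Theorem 4.5]{AW}}]\label{rem:compare}
Consider the variant of \rapdb{} that needs no multiplier bound, with Euclidean distances and equal initial primal and dual stepsizes. Its guarantee is a contraction by the factor $e$ per restart period. For $\mu=0$, the period must be at least $2c_1\max\{\rho,1/\xi\}$. Here $c_1=\Omega(L+M)$, $\xi>0$ is a smoothing parameter, and $\rho$ satisfies
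\[
d(z)^2\le\rho\,\mathcal G_\xi(z),\qquad\mathcal G_\xi(z)=\sup_{z'\in\cZ}\{\cQ(z,z')-\xi\|z'-z\|^2\},
\]
on a set containing $\cB$. By Lemma~\ref{lem:basic}(a), $\mathcal G_\xi(z)\le\res(z)^2/(4\xi)$. So the best modulus on $\cB$ satisfies $\kappa^2\le\rho/(4\xi)$, and therefore $\max\{\rho,1/\xi\}\ge2\kappa$.

The period is thus $\Omega(\kappa(L+M))$ for every admissible choice of $\xi$ and $\rho$. With the value of $\rho$ produced by the proof of \cite[Lemma 4.4]{AW}, it is also $\Omega(\kappa^2M(L+M))$. For $\mu>0$, the same argument shows that the period is $\Omega((L+M)\sqrt{\kappa/\mu})$. Theorem~\ref{thm:main} gives leading factors $\sqrt{\kappa L}$ and $\sqrt{\kappa L}+M\sqrt{\kappa/\mu}$ in that case. Since $\mu\le L$, neither exceeds $(L+M)\sqrt{\kappa/\mu}$.
\end{remark}

\section{Lower Complexity Bounds}
Affine constraints already force both leading terms of Theorem~\ref{thm:main}(c). Take $\cX=\R^n$, $\cK=\{0\}$, $g(x)=Ax-b$ and $z^0=0$. A \emph{linear-span method} maintains subspaces $U\subseteq\R^n$ and $W\subseteq\R^m$, initially $\{0\}$ and $\operatorname{span}\{b\}$. An oracle call adds $\nabla f(x)$ to $U$ for some $x\in U$. A product either adds $Ax$ to $W$ for some $x\in U$, or adds $A^\top y$ to $U$ for some $y\in W$. The output lies in $U\times W$. This class contains \rapds, the extragradient method and the Euclidean version of \rapdb.

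The construction below is the classical Chebyshev argument~\cite{Nem92}; related bounds appear in~\cite{AHLL,LY}. We include it to bound both counts on one instance, in terms of $\kappa$.

\begin{theorem}\label{thm:lower}
Let $\kappa,L,M>0$ with $\kappa L>1$ and $\kappa M>1$, and let $0<\eps\le R/2$. There is an equality-constrained convex quadratic program with $L_f\le L$, $\|A\|\le M$, $d(0)=R$ and $d(z)\le\kappa\res(z)$ for all $z$, with the following property. To find $z$ with $d(z)\le\eps$, every linear-span method needs at least
\[
\frac{\sqrt{\kappa L}-1}2\ln\frac R{\sqrt2\,\eps}\ \text{ oracle calls}\qquad\text{and}\qquad\frac{\kappa M-1}2\ln\frac R{\sqrt2\,\eps}\ \text{ products.}
\]
Let $\theta<1$, and suppose that $\kappa_\eps L$ and $\kappa_\eps M$ exceed a constant depending on $\theta$. Then some instance with $R=2\eps$ satisfies Assumption~\ref{as:eb} with $(\kappa,\theta)$ and requires $\Omega(\sqrt{L\kappa_\eps})$ oracle calls and $\Omega(M\kappa_\eps)$ products.
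\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}
Since an oracle call evaluates $g$ and so also counts as a product, the two lower bounds together match the leading term of the product bound as well.

\section{Concluding Remarks}
Under metric subregularity, nonlinear conic constraints can be handled with the same optimal oracle and product counts as affine ones, and without knowing any problem constant. Two devices make this possible. The dual correction gives a gap inequality for all multipliers, and the second average $\hat z$ gives Fej\'er monotone restart points.

The results have some limits. We work with Euclidean distances, whereas \cite{AW} also allows smooth Bregman distances. The lower bounds concern linear-span methods, and we do not claim that Theorem~\ref{thm:main}(d) is optimal. The boundedness question raised in \cite[Section 4.5]{AW} does not arise for \rapds, but we do not settle it for their algorithm. The numerical constants have not been tuned, and we report no experiments.

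\appendix
\section{Appendix}
\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\textbf{A polynomial estimate.} Let $\sigma>0$, $q>1$, and let $k\ge0$ be an integer. We claim that there are a diagonal matrix $P$ with spectrum in $[\sigma,q^2\sigma]$ and a vector $v\ne0$ such that
\begin{equation}\label{eq:cheb}
\|\pi(P)v\|\ge e^{-2k/(q-1)}\|v\|\qquad\text{for all polynomials $\pi$ with }\deg\pi\le k,\ \pi(0)=1 .
\end{equation}
The case $k=0$ is trivial. For $k\ge1$, let $C$ be the Chebyshev polynomial of degree $k$, transplanted to $[\sigma,q^2\sigma]$ with $C(\sigma)=1$. It has extreme points $\nu_0<\dots<\nu_k$ in this interval, with $C(\nu_i)=(-1)^i$. Moreover
\[
C(0)\le\Big(\frac{q+1}{q-1}\Big)^k\le e^{2k/(q-1)}.
\]
Let $l_i$ be the Lagrange basis polynomials for these nodes. The number $l_i(0)=\prod_{j\ne i}\nu_j/(\nu_j-\nu_i)$ has sign $(-1)^i$, so $\sum_i|l_i(0)|=C(0)$. Take $P=\operatorname{diag}(\nu_i)$ and $v_i=|l_i(0)|^{1/2}$, so that $\|v\|^2=C(0)$. By Cauchy--Schwarz,
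\[
1=\sum_il_i(0)\pi(\nu_i)\le\|v\|\,\|\pi(P)v\| .
\]
Hence $\|\pi(P)v\|\ge\|v\|/C(0)$, which proves \eqref{eq:cheb}.

\medskip\noindent
\textbf{The instance.} Let $q_1=\sqrt{\kappa L}$ and $q_2=\kappa M$. Let $k_i$ be the largest integer strictly below $\frac{q_i-1}2\ln\frac R{\sqrt2\eps}$. Choose $(P_1,v_1)$ from \eqref{eq:cheb} for $(\sigma,q,k)=(\kappa^{-1},q_1,k_1)$, and $(P_2,v_2)$ for $(\kappa^{-2},q_2,k_2)$. Scale the vectors so that $\|v_i\|=R/\sqrt2$, and put $D=P_2^{1/2}$. For $x=(x_1,x_2)$ define
\[
f(x)=\tfrac12(x_1-v_1)^\top P_1(x_1-v_1),\qquad g(x)=D(x_2-v_2).
\]
Then $L_f\le L$ and $\|A\|=\|D\|\le M$. The KKT map is
\[
\cF(z)=\big(P_1(x_1-v_1),\ Dy,\ -D(x_2-v_2)\big).
\]
All eigenvalues of $P_1$ and $D$ are at least $1/\kappa$. So $(v_1,v_2,0)$ is the only saddle point, $d(0)=R$, and $d(z)\le\kappa\res(z)$ for all $z$.

\medskip\noindent
\textbf{The spans.} By induction, after $j_1$ oracle calls and $j_2$ products, every $(x,y)\in U\times W$ satisfies
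\[
x_1\in\operatorname{span}\{P_1^iv_1\}_{i=1}^{j_1},\qquad x_2\in\operatorname{span}\{P_2^iv_2\}_{i=1}^{j_2},\qquad y\in\operatorname{span}\{DP_2^iv_2\}_{i=0}^{j_2}.
\]
Thus $v_i-x_i=\pi_i(P_i)v_i$ with $\deg\pi_i\le j_i$ and $\pi_i(0)=1$. If $j_i\le k_i$ for $i=1$ or $i=2$, then \eqref{eq:cheb} gives
\[
d(z)\ge\frac R{\sqrt2}\,e^{-2k_i/(q_i-1)}>\eps .
\]
This proves the first statement.

\medskip\noindent
\textbf{The H\"older case.} Apply the first statement with $R=2\eps$ and with the modulus $\kappa'=\kappa^{1/\theta}(4\eps)^{1-1/\theta}=4^{1-1/\theta}\kappa_\eps$. On $\cB$ we have both $d(z)\le4\eps$ and $d(z)\le\kappa'\res(z)$. Hence
\[
d(z)\le(4\eps)^{1-\theta}(\kappa'\res(z))^\theta=\kappa\res(z)^\theta ,
\]
so Assumption~\ref{as:eb} holds. The two lower bounds become $\frac{\ln2}4(\sqrt{\kappa'L}-1)$ and $\frac{\ln2}4(\kappa'M-1)$, which have the stated orders.\qed

\end{document}
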